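# A short proof of the Mărcuț–Zeiser linearization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mărcuț and Zeiser proved that flat perturbations of a linear Poisson structure are linearizable whenever the flat Poisson complex has homotopy operators with certain weighted estimates. We prove this theorem, including its quantitative form, by a short Newton iteration on a fixed ball, with ordinary smoothing operators. We also give a direct proof of its main application, the Poisson non-degeneracy of $\mathfrak{sl}_2(\mathbb C)$, which needs no computation of Poisson cohomology.

## 1. Results

Let $\mathfrak g$ be a real Lie algebra of dimension $m$. Identify $\mathfrak g^*$ with Euclidean $\mathbb R^m$, and let $\pi_0$ be its linear Poisson structure. Write $B_r$ for the open ball of radius $r$ about $0$.

A smooth tensor is *flat* if its Taylor series at $0$ vanishes. A *flat perturbation* is a Poisson structure $\pi$ with $\pi-\pi_0$ flat. Let $\mathfrak X_0^j(\overline B_r)$ be the space of flat $j$-vector fields on $\overline B_r$. It carries the $C^n$ norms $\|\cdot\|_n$ and the weighted norms
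$$|W|_{n,k}=\big\|\,|x|^{-k}W\,\big\|_n ,\qquad n,k\ge0 .$$
Our sign convention for the Schouten bracket is $[\pi_0,Y]=-\mathcal L_Y\pi_0$ for vector fields $Y$.

**Theorem 1** ([MZ2, Theorems 4 and 5]). *Suppose there are linear maps $h^j:\mathfrak X_0^{j+1}(\overline B_R)\to\mathfrak X_0^{j}(\overline B_R)$, $j=1,2$, such that*
$$W=[\pi_0,h^1W]+h^2[\pi_0,W]$$
*for every flat bivector field $W$. Suppose also that, for some integers $a,b,c\ge0$ and all $n,k\ge 0$,*
$$|h^jW|_{n,k}\le C_{n,k}\,|W|_{n+a,\,k+bn+c}.$$

*(a) For every flat perturbation $\pi$ on $\overline B_R$ there are $r>0$ and an open Poisson embedding $\Psi:(B_r,\pi)\to(B_R,\pi_0)$ with $\Psi-\mathrm{id}$ flat.*

*(b) There is an integer $N$ with the following property. For every $r\in(0,R)$ there is $\delta>0$ such that (a) holds with this $r$ whenever $\|\pi-\pi_0\|_{C^N(\overline B_R)}\le\delta$.*

**Theorem 2** ([MZ1, Theorem A]). *A smooth Poisson structure is linearizable near any zero whose isotropy Lie algebra is the real Lie algebra $\mathfrak{sl}_2(\mathbb C)$.*

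### Previous work

Weinstein [We] proved formal linearization for semisimple isotropy algebras. Conn [Co] proved smooth linearization in the compact semisimple case, and Crainic and Fernandes [CF] gave a geometric proof of Conn's theorem.

To my knowledge, the only previous proofs of Theorems 1 and 2 are those of Mărcuț and Zeiser. For Theorem 1 they construct two-parameter smoothing operators on flat functions, using inversion and the Schwartz space. They prove interpolation inequalities in both indices and weighted estimates for pull-backs by flows. They then compose infinitely many flows on shrinking balls, with a simultaneous induction on three weighted norms. Theorem 2 follows from Theorem 1, formal linearization, and the homotopy operators constructed in [MZ1].

### What is new

The statements are theirs, and the proofs are new. Two changes remove the machinery just listed.

1. **We add corrections to a single map on a fixed ball.** The corrections are smoothed, so their high derivatives are bounded by their $C^0$ norms. The chain rule then gives all the high-order bounds, and the induction concerns one unweighted norm.
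2. **We recover the weights from the supports of the corrections.** Each correction vanishes near $0$, so each iterate equals the original $\pi$ on a ball of known radius. Inside that ball, the weighted bounds follow from the flatness of $\pi-\pi_0$. Outside it, the weight is bounded.

Sections 2 and 3 contain the whole proof of Theorem 1. Theorem 2 could then be deduced from [MZ1] as before. Section 4 instead proves it without [MZ1], using the same iteration, averaging over $SO(3)$, a linear ODE, and classical theorems of Schwarz and Malgrange.

Newton's method with smoothing is due to Nash [Na] and Moser [Mo]. Its tolerance of proportional losses is due to Łojasiewicz and Zehnder [ŁZ]. The idea of trading one derivative for about $2b$ powers of the weight appears in the introduction of [MZ2]. The use of the Jacobi identity to make the error quadratic goes back to [Co].

## 2. The iteration

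Fix $0<\rho<R$ and put $B=\overline B_\rho$. Norms are taken on $B$ unless indicated otherwise. We use two standard facts.

First, for flat $W$, Taylor's formula gives $|\partial^\alpha W(x)|\le C|x|^l\|W\|_{|\alpha|+l}$. By the Leibniz rule,
$$|W|_{n,k}\le C_{n,k}\|W\|_{n+k}.\tag{1}$$

Second, there are linear operators $S_\tau$ on $C^\infty(B)$, for $\tau\ge1$, with
$$\|S_\tau f\|_n\le C_n\tau^n\|f\|_0,\qquad \|f-S_\tau f\|_n\le C_{n,l}\,\tau^{-l}\|f\|_{n+l}.\tag{2}$$
These are the usual smoothing operators: apply Seeley's extension operator [Se] and convolve with $\tau^mK(\tau x)$, where $K$ is a Schwartz function with integral $1$ and all higher moments zero. They need not preserve flatness.

In the following proposition, $P$ will be the identity for Theorem 1. Another choice of $P$ is used in Section 4.

**Proposition 3.** *Let $P:\mathfrak X_0^2(B)\to\mathfrak X_0^2(B)$ and $h:\mathfrak X_0^2(B)\to\mathfrak X_0^1(B)$ be linear. Let $a,b,c\ge0$ be integers and put $d=a+b+c+1$. Assume:*

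*(i) $|PW|_{n,k}\le C_{n,k}|W|_{n,k}$ and $|hW|_{n,k}\le C_{n,k}|W|_{n+a,\,k+bn+c}$ for all $n,k\ge0$.*

*(ii) There is a constant $C$ such that, for every flat perturbation $\sigma$ on $B$, the field $W=P(\sigma-\pi_0)$ satisfies*
$$\|W+P\mathcal L_{hW}\sigma\|_0\le C\|W\|_d^2 .$$

*Then there is $N=N(a,b,c)$ such that for every $\varepsilon>0$ there is $\delta>0$ with the following property. Every flat perturbation $\pi$ on $\overline B_R$ with $\|\pi-\pi_0\|_{C^N(\overline B_R)}\le\delta$ admits a smooth embedding $\Phi:B\to B_R$ with*
$$\Phi-\mathrm{id}\ \text{ flat},\qquad \|\Phi-\mathrm{id}\|_1\le\varepsilon,\qquad P(\Phi^*\pi-\pi_0)=0 .$$

**Proof.** Call a smooth map $\Phi:B\to\mathbb R^m$ *admissible* if $\|\Phi-\mathrm{id}\|_1\le\varepsilon$. Decrease $\varepsilon$ so that admissible maps take values in $B_R$ and satisfy $|D\Phi-I|\le\frac12$ in operator norm. They are then embeddings, and
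$$\Phi^*\pi=G(\Phi,D\Phi),\qquad G(y,M)=M^{-1}\pi(y)(M^{-1})^{\mathsf T}.$$
On the convex set $\overline B_R\times\{|M-I|\le\frac12\}$, the $C^n$ norm of $G$ is at most a constant times that of $\pi$.

Put
$$q=2b+2,\qquad \kappa=q(2d+3),\qquad A=2\kappa+2,\qquad t_{i+1}=t_i^{3/2},$$
where $t_0\ge4$ will be chosen later. Fix a smooth function $\chi$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Starting from $\Phi_0=\mathrm{id}$, define
$$\sigma_i=\Phi_i^*\pi,\qquad W_i=P(\sigma_i-\pi_0),\qquad v_i=D\Phi_i\cdot hW_i,$$
$$u_i=\chi(t_{i+1}x)\,S_{t_{i+1}^{\,q}}v_i,\qquad \Phi_{i+1}=\Phi_i+u_i .$$
Note that $\Phi_i=\mathrm{id}$ and $\sigma_i=\pi$ for $|x|\le1/t_i$. In particular, $\sigma_i-\pi_0$ is flat.

We prove by induction that
$$\Phi_i\text{ is admissible},\qquad e_i:=\|W_i\|_d\le t_i^{-A}.\tag{3}$$

Constants implied by $\lesssim$ are independent of $i$ and $t_0$. They may depend on the fixed data and on the indices $n,k,l,L$ in the inequality. They depend on $\pi$ only through an upper bound for one of its $C^s$ norms on $\overline B_R$, where $s$ is determined by those indices and by $a,b,c$.

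Assume (3) for all indices up to $i$. Write $t=t_i$ and $T=t_{i+1}=t^{3/2}$.

**Step 1: bounds in all norms.** For $j\le i$, (i) and (1) give $\|v_j\|_0\lesssim e_j$. By (2) and the Leibniz rule,
$$\|u_j\|_n\lesssim t_{j+1}^{qn}\,e_j .\tag{4}$$
Since $t_{j+1}^qe_j\le t_j^{-1}$ and $\sum_j t_j^{-1}\le2/t_0$, summing gives
$$\|\Phi_j-\mathrm{id}\|_{n+1}\lesssim t_j^{qn}/t_0\qquad(j\le i+1).\tag{5}$$
Taking $n=0$ shows that $\Phi_{i+1}$ is admissible if $t_0$ is large.

An $n$-th derivative of $G(\Phi_j,D\Phi_j)$ is a sum of products. Each consists of a derivative of $G$ and of derivatives of $(\Phi_j,D\Phi_j)$ whose orders add up to $n$. Hence (5) gives $\|\sigma_j\|_n\lesssim t_j^{qn}$.

For $|x|\le1/t_j$ we have $\sigma_j-\pi_0=\pi-\pi_0$, whose weighted norms are bounded by (1). For $|x|\ge1/t_j$, the derivatives of $|x|^{-k}$ of order $l$ are $\lesssim t_j^{k+l}\le t_j^{k+ql}$. Therefore
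$$|W_j|_{n,k}\lesssim|\sigma_j-\pi_0|_{n,k}\lesssim t_j^{\,qn+k}\qquad(j\le i+1).\tag{6}$$

**Step 2: cutting off and smoothing have negligible effect.** By (i), (5), (6) and the Leibniz rule,
$$|v_i|_{n,k}\lesssim t^{\,(q+b)n+k+qa+c}.$$
Write
$$v_i-u_i=\big(1-\chi(Tx)\big)v_i+\chi(Tx)\big(v_i-S_{T^q}v_i\big).$$
By scaling, the function $(1-\chi(Tx))|x|^{2l}$ has $C^1$ norm $\lesssim T^{1-2l}$. Using this for the first term and (2) for the second, we obtain
$$
\begin{aligned}
\|v_i-u_i\|_1&\lesssim T^{1-2l}|v_i|_{1,2l}+T^{1-ql}\|v_i\|_{l+1}\\
&\lesssim T\,t^{\,q+b+qa+c}\Big[(t^2/T^2)^l+(t^{q+b}/T^q)^l\Big].
\end{aligned}
$$
Both ratios equal $t^{-1}$, by the choice of $q$. Since $l$ is arbitrary,
$$\|v_i-u_i\|_1\lesssim t^{-L}\qquad\text{for every }L.\tag{7}$$

**Step 3: the error is quadratic.** Let $\Lambda u=DG(\Phi_i,D\Phi_i)(u,Du)$ be the linearization of $\Phi\mapsto\Phi^*\pi$ at $\Phi_i$. Then $\|\Lambda u\|_0\lesssim\|u\|_1$. Taylor's formula for $G$ and (4) give
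$$\|\sigma_{i+1}-\sigma_i-\Lambda u_i\|_0\lesssim\|u_i\|_1^2\lesssim t^{3q}e_i^2 .$$

Let $\phi_s$ be the local flow of $hW_i$. Differentiating $(\Phi_i\circ\phi_s)^*\pi=\phi_s^*\sigma_i$ at $s=0$ gives $\Lambda v_i=\mathcal L_{hW_i}\sigma_i$ in the interior of $B$, and hence on $B$. Thus
$$W_{i+1}=\big(W_i+P\mathcal L_{hW_i}\sigma_i\big)+P\Lambda(u_i-v_i)+P(\sigma_{i+1}-\sigma_i-\Lambda u_i).$$
By (i), (ii) and (7), we get $\|W_{i+1}\|_0\lesssim t^{3q}e_i^2+t^{-L}$.

Now split $W_{i+1}=S_\tau W_{i+1}+(W_{i+1}-S_\tau W_{i+1})$ with $\tau=t^{2q}$. By (2) and (6),
$$e_{i+1}\lesssim t^{2qd}\|W_{i+1}\|_0+t^{-2ql}\,T^{q(d+l)} .$$
The last term is $t^{(3qd-ql)/2}$, and $l$ is arbitrary. Hence
$$e_{i+1}\lesssim t_i^{\kappa}e_i^2+t_i^{-L}\qquad\text{for every }L.\tag{8}$$

**Step 4: closing the induction.** Take $L=\frac32A+1$, which equals $2A-\kappa$. Then (3) and (8) give
$$e_{i+1}\le C\,t_i^{-1}\,t_{i+1}^{-A}.$$
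This constant, and the one in (5) for $n=0$, depend on $\pi$ only through a bound for its $C^N$ norm, for some $N=N(a,b,c)\ge d$. They are therefore uniform once we require $\delta\le1$.

Choose $t_0\ge\max(4,C)$ large enough for Step 1. Then choose $\delta\le 1$ small enough to ensure $e_0\le t_0^{-A}$. This proves (3) for all $i$. Consequently (4) and (8) hold for all $i$.

**Step 5: convergence.** Fix $\pi$. Suppose $e_i=O(t_i^{-\alpha})$ as $i\to\infty$, for some $\alpha\ge A$. Since $\kappa-2\alpha\le-\frac32\alpha-1$, inequality (8) gives $e_{i+1}=O(t_{i+1}^{-\alpha-2/3})$. Starting from $\alpha=A$ and repeating, we get $e_i=O(t_i^{-\alpha})$ for every $\alpha$.

By (4), the series $\Phi=\mathrm{id}+\sum_i u_i$ converges in every $C^n$ norm. Its sum is admissible. Each $u_i$ vanishes near $0$, so $\Phi-\mathrm{id}$ is flat. Finally, $P(\Phi^*\pi-\pi_0)=\lim W_i=0$. ∎

## 3. Proof of Theorem 1

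**(b)** Choose $\rho\in(r,R)$. Let $\lambda=R/\rho$ and $m_\lambda(x)=\lambda x$. Since $m_\lambda^*\pi_0=\lambda^{-1}\pi_0$, the operators $\lambda^{-1}m_\lambda^*\,h^j\,(m_\lambda^*)^{-1}$ satisfy the hypotheses of the theorem on $B=\overline B_\rho$, with the same $a,b,c$. Call them $h^j$ again.

Apply Proposition 3 with $P=\mathrm{id}$ and $h=h^1$. Condition (i) is given. For (ii), let $\sigma=\pi_0+W$ be a flat perturbation. The Jacobi identity reads $[\pi_0,W]=-\frac12[W,W]$, so
$$W+\mathcal L_{hW}\sigma=W-[\pi_0,h^1W]+\mathcal L_{h^1W}W=-\tfrac12h^2[W,W]+\mathcal L_{h^1W}W .$$
By (1) and the assumed estimates,
$$\|h^2[W,W]\|_0\le C\|[W,W]\|_{a+c}\le C'\|W\|_d^2,\qquad \|h^1W\|_1\le C\|W\|_d .$$
This proves (ii). We obtain an embedding $\Phi$ with $\Phi^*\pi=\pi_0$, and $N$ does not depend on $r$.

Take $\varepsilon$ so small that $|\Phi(x)-x|\le\rho-r$ and $|D\Phi-I|\le\frac12$ on $B$. For $y\in B_r$, the map $x\mapsto y+x-\Phi(x)$ is then a contraction of $B$ with values in $B_\rho$. Hence $B_r\subset\Phi(B_\rho)$, and $\Psi=\Phi^{-1}|_{B_r}$ is the required embedding.

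**(a)** The rescalings
$$\pi_\lambda(x)=\lambda^{-1}\pi(\lambda x),\qquad 0<\lambda\le1,\tag{9}$$
are flat perturbations, and they tend to $\pi_0$ in $C^N(\overline B_R)$ as $\lambda\to0$. For small $\lambda$, part (b) gives a map $\Psi$ that linearizes $\pi_\lambda$ on $B_{R/2}$. Then $x\mapsto\lambda\Psi(x/\lambda)$ linearizes $\pi$ on $B_{\lambda R/2}$, and it differs from the identity by a flat map. ∎

## 4. A direct proof of Theorem 2

Besides Proposition 3, we use three classical results.

- **Formal linearization** ([We, Theorem 6.1], with Borel's lemma). Near a zero with semisimple isotropy algebra, a Poisson structure is a flat perturbation in suitable smooth coordinates.
- **Smooth invariants** (Weyl [Wy], Schwarz [Sc]). A smooth $SO(3)$-invariant function of three vectors in $\mathbb R^3$ is a smooth function of their inner products and their determinant.
- **Preparation** (Malgrange [Ma]). Let $\Delta(s,\xi,\eta)$ be smooth, and suppose $\Delta(s,0,0)$ vanishes to order exactly $2$ at $s=0$. Then, near $0$, $\Delta$ is a nowhere vanishing smooth function times a monic quadratic polynomial in $s$ whose coefficients are smooth in $(\xi,\eta)$.

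Write $\mathfrak{sl}_2(\mathbb C)=\mathfrak{su}_2\oplus i\,\mathfrak{su}_2$. In the corresponding coordinates $(x,y)\in\mathbb R^3\times\mathbb R^3$, the structure $\pi_0$ is the case $w=-x$ of
$$\{x_i,x_j\}=\epsilon_{ijk}x_k,\qquad\{x_i,y_j\}=\epsilon_{ijk}y_k,\qquad\{y_i,y_j\}=\epsilon_{ijk}w_k(x,y),\tag{10}$$
with summation over $k$. The group $SO(3)$ acts by rotating $x$ and $y$ simultaneously, and it preserves $\pi_0$.

By formal linearization and the rescaling (9), it suffices to linearize flat perturbations that are sufficiently $C^N$-close to $\pi_0$ on a fixed ball. Lemmas 4 and 5 do this.

Lemma 4 is a case of the Levi normal form of Monnier and Zung [MoZ], who proposed that normal form as a step towards the real rank one problem. Dufour and Zung [DZ] used the same two-stage strategy for $\mathfrak{aff}(n)$ in the analytic category. We prove Lemma 4 here, so that no Nash–Moser theorem is imported.

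**Lemma 4.** *There is $N$ such that every flat perturbation sufficiently $C^N$-close to $\pi_0$ on $\overline B_R$ has the form (10) in suitable coordinates near $0$, with $w$ equivariant under $SO(3)$ and $w+x$ flat.*

**Proof.** For a bivector field $W$ and a function $f$, let $W^\sharp f$ be the vector field $W(\mathrm df,\cdot)$. Let $\overline W$ be the $SO(3)$-average of $W$. Define a projection $P$ by
$$PW=W-\big(\text{the }\partial_y\wedge\partial_y\text{ part of }\overline W\big).$$
If $P(\sigma-\pi_0)=0$, then $\sigma$ has the required form. So it suffices to construct $h$ as in Proposition 3.

For $\theta\in\mathbb R^3$ put
$$X_\theta=\pi_0^\sharp(\theta\cdot x),\qquad E_\theta=W^\sharp(\theta\cdot x),$$
and write $X_i,E_i$ when $\theta$ is the $i$-th basis vector. The fields $X_\theta$ generate the $SO(3)$-action. Let $g_\theta$ be the time-one flow of $X_\theta$. Choose a compactly supported probability measure $\nu$ on $\mathbb R^3$ whose image under $\theta\mapsto g_\theta$ is Haar measure. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put $f_k=\overline W(\mathrm dx_i,\mathrm dx_j)$. Define
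$$Y_1=\int\!\!\int_0^1g_{s\theta}^*E_\theta\,\mathrm ds\,\mathrm d\nu(\theta),\qquad Y_2=\sum_kf_k\,\partial_{x_k},\qquad hW=Y_2-Y_1 .$$
Rotations preserve the weights, so (i) holds with $a=b=c=0$. The field $Y_2$ is invariant, because $\wedge^2\mathbb R^3\cong\mathbb R^3$ as representations of $SO(3)$.

To check (ii), let $W=P(\sigma-\pi_0)$ and write $\sigma=\sigma'+W$. Then $\sigma'$ is invariant and $\sigma'^\sharp x_i=X_i$. We write $\approx$ for equality up to an error of $C^0$ norm at most $C\|W\|_1^2$, with $C$ independent of $\sigma$.

The field $X_\theta+E_\theta$ is Hamiltonian for $\sigma$, so it preserves $\sigma$. Thus
$$\mathcal L_{E_\theta}\sigma'=-\mathcal L_{X_\theta}W-\mathcal L_{E_\theta}W\approx-\mathcal L_{X_\theta}W .$$
Pulling back by $g_{s\theta}$ and integrating gives
$$\mathcal L_{Y_1}\sigma'\approx-\int(g_\theta^*W-W)\,\mathrm d\nu(\theta)=W-\overline W.\tag{11}$$

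Next, for cyclic $(i,j,k)$, the identity $[\sigma^\sharp x_i,\sigma^\sharp x_j]=\sigma^\sharp\{x_i,x_j\}_\sigma$ gives
$$[X_i,E_j]-[X_j,E_i]-E_k\approx\sigma'^\sharp\big(W(\mathrm dx_i,\mathrm dx_j)\big).$$
The same relation holds with $W$ replaced by $g^*W$ for any rotation $g$, since $\sigma'+g^*W$ is Poisson. Both sides are linear in $W$, so it also holds for $\overline W$. By invariance,
$$[X_i,\overline W^\sharp x_j]=\overline W^\sharp x_k=-[X_j,\overline W^\sharp x_i].$$
The relation therefore becomes $\overline W^\sharp x_k\approx\sigma'^\sharp f_k$. On the other hand,
$$(\mathcal L_{Y_2}\sigma')^\sharp x_k=[Y_2,X_k]-\sigma'^\sharp f_k=-\sigma'^\sharp f_k .$$
So the invariant field $U=\overline W+\mathcal L_{Y_2}\sigma'$ satisfies $U^\sharp x_k\approx0$ for all $k$, which means $PU\approx0$. Using $PW=W$, $\mathcal L_{hW}W\approx0$ and (11), we conclude that
$$W+P\mathcal L_{hW}\sigma\approx P\big(W-\mathcal L_{Y_1}\sigma'+\mathcal L_{Y_2}\sigma'\big)\approx PU\approx0 .$$
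This is (ii). ∎

**Lemma 5.** *A Poisson structure of the form (10), with $w$ equivariant and $w+x$ flat, is linearizable near $0$.*

**Proof.** We work near $0$ throughout. Put
$$z=x\times y,\qquad p=\big(\tfrac12|x|^2,\ x\cdot y,\ \tfrac12|y|^2\big),\qquad\Delta=4p_1p_3-p_2^2=|z|^2 .$$
Extend $w$ to $\mathbb R^6$ using an invariant cutoff. Apply the theorem on smooth invariants to the function $\zeta\cdot w(x,y)$, and differentiate in $\zeta$ at $0$. This gives
$$w=\alpha(p)\,x+\beta(p)\,y+\gamma(p)\,z,$$
with $\alpha,\beta,\gamma$ smooth near $0\in\mathbb R^3$. The linear part of $w$ shows that $\alpha(0)=-1$ and $\beta(0)=0$.

On $p$-space, consider the vector field
$$V=\partial_1+\beta\,\partial_2-\alpha\,\partial_3 .$$
Let $\{y,F\}$ denote the vector with components $\{y_k,F\}$. By (10),
$$\{y,F\}=\nabla_xF\times y+\nabla_yF\times w.\tag{12}$$
In particular, a function $f$ of $p$ commutes with every $x_i$ and satisfies
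$$\{y,f\}=(Vf)\,z+\gamma\,\big((\partial_2f)\,x+(\partial_3f)\,y\big)\times z.\tag{13}$$

*The Jacobi identity removes $\gamma$.* From (10),
$$\sum_k\{y_k,x_k\}=0,\qquad\sum_k\{y_k,z_k\}=2|y|^2-2\,x\cdot w=V\Delta .$$
By (13), the Jacobi identity for $y_1,y_2,y_3$ becomes
$$
\begin{aligned}
0=\sum_k\{y_k,w_k\}&=x\cdot\{y,\alpha\}+y\cdot\{y,\beta\}+z\cdot\{y,\gamma\}+\gamma\,V\Delta\\
&=(\partial_3\alpha-\partial_2\beta)\,\gamma\Delta+V(\gamma\Delta).
\end{aligned}
$$
This holds near $0$ in the cone $\Omega=\{p_1>0,\ \Delta>0\}$, which is the image of $\{z\ne0\}$ under $p$. It is a homogeneous linear ODE for $\gamma\Delta$ along the trajectories of $V$.

Since $Vp_1=1$, the backward trajectory of a small point $p\in\Omega$ reaches $\partial\Omega$ within time $p_1$. There $\Delta=0$. By uniqueness, $\gamma\Delta$ vanishes on $\Omega$ near $0$. Hence $\gamma z=0$, and (13) reduces to $\{y,f\}=(Vf)z$. Thus **every first integral of $V$ is a Casimir function.**

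*The linearizing coordinates.* Choose coordinates $(s,\xi,\eta)$ on $p$-space such that $s=p_1$, $V=\partial_s$, and $(\xi,\eta)=(p_2,p_3)$ on $\{s=0\}$. Since $V(0)=\partial_1+\partial_3$, we have $\Delta(s,0,0)=4s^2+O(s^3)$. The preparation theorem gives
$$\mu^2\Delta=4s^2+4s\,f(\xi,\eta)+f_0(\xi,\eta),$$
with $\mu,f,f_0$ smooth and $\mu(0)=1$.

On $\{s=0\}$ we have $\Delta=-\xi^2$. Hence $f_0=-g^2$, where $g(\xi,\eta)=\mu(0,\xi,\eta)\,\xi$. The function $g-\mu p_2$ vanishes on $\{s=0\}$, so it equals $2s\lambda$ for a smooth function $\lambda$. Set
$$y'=\lambda(p)\,x+\mu(p)\,y .$$
Because $\mu(0)=1$, the pair $(x,y')$ is a coordinate system near $0$. Because $\lambda$ and $\mu$ commute with the $x_i$, the brackets in these coordinates again have the form (10), with some $w'$ in place of $w$. Moreover,
$$x\cdot y'=2s\lambda+\mu p_2=g,$$
$$2s\,|y'|^2=|x\times y'|^2+(x\cdot y')^2=\mu^2\Delta+g^2=4s^2+4sf .$$
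The second identity gives $\frac12(|y'|^2-|x|^2)=f$, first for $x\neq0$ and then everywhere by continuity.

Both $g$ and $f$ are first integrals of $V$, so they are Casimirs. Applying (12) to them in the coordinates $(x,y')$ gives
$$x\times w'=0,\qquad y'\times(w'+x)=0 .$$
So $w'+x$ is parallel to both $x$ and $y'$. It therefore vanishes on the dense set where these vectors are independent. Hence $w'=-x$, and the Poisson structure is linear in $(x,y')$. ∎

This completes the proof of Theorem 2.
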